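\documentclass[aps,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{{\bf No hair theorem for time-dependent self-gravitating massless scalar fields\\
outside horizonless Neumann compact stars}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spherically symmetric massless scalar fields outside an asymptotically flat neutral
Neumann star of radius $r_s$ and mass $M_s$. The known no hair theorems for such stars assume
static fields. Here the field may have any time dependence and any amplitude, and its
backreaction is treated exactly. We prove that, unless the surface redshift tends to infinity,
the field is completely radiated away and the exterior tends to the Schwarzschild metric of mass
$M_s$. In particular, the final Bondi mass never lies strictly between $M_s$ and $r_s/2$.
The hair is always lost when the initial total mass is below $r_s/2$, and this threshold cannot
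be raised. We also obtain the optimal decay rate and the leading term of the nonlinear
late-time tail.
\end{abstract}

\maketitle

\section{Introduction}

The no hair property of black holes \cite{RW,HR} has two parts. The first is that no equilibrium
scalar configuration exists outside the horizon \cite{Bek}. The second, which is much stronger, is
that a field initially present is lost during the evolution. For massless scalar fields, Price
found the decay law in perturbation theory \cite{Price}. For the nonlinear spherically symmetric
equations, Christodoulou \cite{C86,C87} proved that the hair is lost, and Dafermos and Rodnianski
\cite{DR} proved decay rates.

The first part also holds for horizonless objects. Hod excluded static scalar hair outside neutral
stars with Dirichlet surfaces \cite{Hod1,Hod2}, and Bhattacharjee and Sarkar removed the
assumption of spherical symmetry for minimally coupled fields \cite{BS}. For Neumann surfaces,
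Peng excluded static massive fields \cite{P1}, static nonminimally coupled massive fields
\cite{P2}, and static massless fields on analytic metrics \cite{P3}. The static assumption
matters, since massive test fields with harmonic time dependence do form bound states outside
both kinds of star \cite{Hod3,P4}.

Less is known about the second part. Time-dependent fields and decay laws for reflecting stars
were raised as open questions in \cite{BS}. Numerical evolutions outside a Dirichlet mirror show
either complete dispersal or collapse with a mass gap \cite{GWS,BGLW}, and linear perturbation
theory gives power-law tails for horizonless objects \cite{RP}. The closest nonlinear theorems do
not cover a reflecting surface. Ref.~\cite{C87} has a regular center, and Ref.~\cite{DR} uses the
redshift at an event horizon. Luk and Oh \cite{LO} proved sharp decay without a horizon, for
solutions with a regular center that are assumed in advance to scatter locally in the bounded
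variation norm.

In this work we prove the second part for the model of \cite{P3}. We assume neither staticity,
analyticity, smallness nor any decay in time, and the field may be real, complex or
multicomponent. We show that only two things can happen. Either the surface redshift diverges and
the final mass is at least $r_s/2$, or the star loses all its hair. In the second case, compactly
supported initial data leave a tail of order $u^{-3}$ in retarded time $u$, whose coefficient we
determine.

We use Christodoulou's variables \cite{C86} and adapt his integral identities \cite{C87} and his
thin shell argument \cite{C91}. The step that replaces the horizon redshift of \cite{DR} and the
scattering assumption of \cite{LO} is the estimate (\ref{gain}). It combines a local energy law
with the vanishing of the scalar flux through a Neumann surface. Section II introduces the system
and gives the proof, ending with the full statement of the theorem. Section III contains the
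conclusions.

\section{No time-dependent massless scalar field hair outside Neumann compact stars}

\subsection{Equations and boundary conditions}

In Bondi coordinates, the exterior metric is
\begin{equation}
ds^2=-ac\,du^2-2a\,du\,dr+r^2d\Omega^2,\qquad g\equiv\frac ca=1-\frac{2m}{r}.
\end{equation}
Here $a(u,r)$ and $c(u,r)$ are positive, and $a\to1$ as $r\to\infty$. The static metric of
\cite{P3} corresponds to $a=e^{-\chi/2}$. With $\mathcal R$ the Ricci scalar, the Lagrange
density is
\begin{equation}
\mathcal L=\mathcal R-(\partial_\alpha\psi)^2 .
\end{equation}
The field $\psi(u,r)$ takes values in $\mathbb R^n$, and products of fields are Euclidean inner
products. A complex field has $n=2$. Denoting derivatives by subscripts $u$ and $r$, we have the
field equations
\begin{gather}
a_r=\tfrac12\,ra\psi_r^2,\qquad (rc)_r=a,\qquad 2r(r\psi)_{ur}=(r^2c\psi_r)_r, \label{eqs}\\
2am_u=r^2\psi_u(c\psi_r-\psi_u). \label{mu}
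\end{gather}
The angular Einstein equation follows from these by the Bianchi identity.

As in \cite{P3}, the star is a surface of fixed areal radius $r_s$. We use units with $r_s=1$ and
mark surface values with a subscript $s$. The Neumann condition says that the normal derivative
$\nabla^\alpha r\,\partial_\alpha\psi$ vanishes, that is,
\begin{equation}\label{neu}
\psi_u=c\psi_r\quad\text{at}\quad r=1 .
\end{equation}
By (\ref{mu}), the star mass $M_s=m(u,1)$ is constant. We take $0\le M_s<1/2$, so that
$g_s=1-2M_s>0$.

We use the notation
\begin{gather}
\sigma=\psi(u,1),\qquad \phi=r\psi,\qquad h=\phi_r,\qquad \theta=r\psi_r=h-\psi,\notag\\
D=\partial_u-\frac c2\,\partial_r,\qquad P=\frac{c\theta}{2},\qquad \zeta=rD\psi=\phi_u-P,\qquad
b=\frac{c_r}{2}=\frac{am}{r^2}.
\end{gather}
The operator $D$ differentiates along ingoing light rays.

Fix $p\in[2,3]$. On the cone $u=0$ we prescribe any $C^2$ function $\psi_0$ such that $r^ph_0$ and
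$r^ph_0'$ are bounded, where $h_0=(r\psi_0)'$. We call these data admissible and put
\begin{equation}
A=|\psi_0(1)|+\sup_{r\ge1}r^p|h_0| .
\end{equation}
The value $p=2$ allows the bound-state behavior $\psi_0=B/r+O(r^{-2})$. Compactly supported data
are admissible with $p=3$. By a solution we mean one for which $h$ and $\sigma$ are $C^1$, with
$r^ph$ and $r^ph_r$ bounded on bounded intervals of $u$.

The proper time $\tau$ of the surface obeys
\begin{equation}\label{red}
\frac{d\tau}{du}=\sqrt{g_s}\,e^{-W},\qquad W(u)=-\ln a_s=\int_1^\infty\frac{\theta^2}{2r}\,dr .
\end{equation}
We call the star \emph{horizonless} if its surface redshift does not tend to infinity, that is, if
$\liminf_{u\to\infty}W<\infty$. This asks only for a bound along one sequence of times.

\subsection{Global solutions and balance laws}

Equations (\ref{eqs}) and (\ref{neu}), with $m(u,1)=M_s$, are equivalent to
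\begin{equation}\label{evo}
Dh=b\theta,\qquad \sigma'=c_s\theta_s,
\end{equation}
where the other quantities are recovered from $(h,\sigma)$ by
\begin{equation}\label{rec}
r\psi=\sigma+\int_1^rh\,dx,\qquad a=\exp\Big(-\int_r^\infty\frac{\theta^2}{2x}\,dx\Big),\qquad
rc=g_sa_s+\int_1^ra\,dx .
\end{equation}
These formulas imply
\begin{equation}\label{mr}
m_r=\frac{g\theta^2}{4},\qquad (am)_r=\frac{a\theta^2}{4},\qquad 0<c\le g\le1,\qquad c\le a\le 1,
\end{equation}
and both $a$ and $c$ are nondecreasing in $r$.

We first solve (\ref{evo}) locally. Let $\|(h,\sigma)\|=|\sigma|+\sup_r r^p|h|$. By (\ref{rec})
and (\ref{mr}), on bounded sets of this norm the functions $r\theta$, $c$ and $r^2b$ are bounded
and depend on $(h,\sigma)$ in a Lipschitz way in the supremum norm. Also $r^2b_r$ is bounded.
Define iterates with the given initial data by
\[
h^{k+1}_u-\tfrac12c^kh^{k+1}_r=b^k\theta^k,\qquad (\sigma^{k+1})'=c_s^k\theta_s^k .
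\]
Backward characteristics move to larger $r$. They therefore need no boundary data and respect the
weight $r^p$. Differentiation in $r$ gives a transport equation for $h_r^{k+1}$ with right side
$b^k(h_r^{k+1}+h_r^k)+(b_r^k-b^k/r)\theta^k$. Hence $\|(h^k,\sigma^k)\|$ and $\sup r^p|h_r^k|$
are bounded uniformly in $k$, for a time depending only on $A$. The norm $d_k$ of the difference
of successive iterates then obeys $d_{k+1}(u)\le C\int_0^ud_k$. This gives convergence, and the
same estimate gives uniqueness. The limit is $C^1$, because it solves the linear transport equation
$Dh-bh=-b\psi$, in which $c$, $b$, $\psi$ and their $r$ derivatives are continuous.

The scalar equation and the Neumann condition give
\begin{equation}\label{first}
\zeta_r=\frac Pr,\qquad \theta_u=P_r-\frac\zeta r,\qquad \zeta_s=P_s .
\end{equation}
From (\ref{eqs}), (\ref{mr}) and (\ref{first}) we find
$(am_u)_r=P\theta_u=\frac12(P^2-\zeta^2)_r$. Integration from the surface yields
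\begin{equation}\label{mflux}
m_u=\frac{P^2-\zeta^2}{2a},\qquad Dm=-\frac{\zeta^2}{2a}.
\end{equation}
The first relation is (\ref{mu}), so all field equations hold.

Let $M(u)=m(u,\infty)$ be the Bondi mass and $N(u)=\phi(u,\infty)$ the radiation field. As
$r\to\infty$ we have $P\to0$ and $\zeta\to N'$, so
\begin{equation}\label{loss}
M'=-\tfrac12N'^2,\qquad M_s\le m\le M(u)\le M_0\equiv M(0).
\end{equation}
Thus $b\le M_0/r^2$, and Gronwall's inequality applied to (\ref{evo}) gives
\begin{equation}\label{expo}
\|(h,\sigma)(u)\|\le Ae^{2(1+M_0)u}.
\end{equation}
The solution therefore exists for all $u\ge0$, and it has a final mass
$M_f=\lim_{u\to\infty}M(u)$. Since $(r-rc)_r=1-a\ge0$ and $r-rc\to2M$ at infinity, we also have
\begin{equation}\label{clow}
c\ge1-\frac{2M(u)}{r}.
\end{equation}

We need three balance laws. Integrating the scalar equation from the surface and using
(\ref{neu}) gives the flux law
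\begin{equation}\label{flux}
J_u=r^2c\psi_r=c\,(rh-\phi),\qquad J(u,r)=\sigma+2\int_1^rxh\,dx .
\end{equation}
This does not use the Einstein equations. For a static field it says that $\psi_r=0$, which
already gives the theorem of \cite{P3} without analyticity.

Next, (\ref{mu}) reads $2m_u/g=\theta\phi_u-\phi_u^2/c$. Adding $\psi\phi_u$ gives the local
energy law
\begin{equation}\label{energy}
E_u=h\phi_u-\frac{\phi_u^2}{c}\le\frac{h^2-\phi_u^2}{2},\qquad
E(u,r)=r\ln\frac{r-2M_s}{r-2m}+\frac{r\psi^2}{2}.
\end{equation}

Finally, (\ref{eqs}) and (\ref{first}) give
\[
\frac{\theta\theta_u}{r}=\Big(\frac{P^2-\zeta^2}{rc}\Big)_r+\frac{a_r}{2r}-\frac{a\zeta^2}{(rc)^2}.
\]
The quantity in the large parentheses vanishes at the surface and at infinity. Hence
\begin{equation}\label{Wp}
W'\le\int_1^\infty\frac{a_r}{2r}\,dr\le\frac12 .
\end{equation}

\subsection{Estimates along light rays}

Suppose that $c\ge\kappa>0$ in a region $u\ge u_0$, $r\ge r_0\ge1$. In this subsection, $C$
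depends only on $\kappa$ and on an upper bound for $M_0$. The ingoing ray $\rho(y)$ through a
point $(u,r)$ of the region satisfies $\rho'=-c/2$ and $\rho(u)=r$. For $u_0\le y\le u$ and
$\gamma>0$, it obeys
\begin{equation}\label{ray}
\rho(y)\ge r+\frac\kappa2(u-y),\qquad
\int_{u_0}^u\rho^{-\gamma-1}dy\le\frac{2}{\kappa\gamma}\,r^{-\gamma}.
\end{equation}
In particular, the integrating factor $\exp\int b\,dy$ of the equation $Dh-bh=-b\psi$ is bounded.
So for $u_0\le u_1\le u$,
\begin{equation}\label{trans}
|h(u,r)|\le C|h(u_1,\rho(u_1))|+C\int_{u_1}^u\frac{|\psi(y,\rho(y))|}{\rho(y)^2}\,dy .
\end{equation}

We now show that the field on a large sphere controls the field inside it. Let $R>r_0$ and
$u-2R/\kappa\ge u_0$. We claim that, with $C$ independent of $R$,
\begin{equation}\label{side}
|\phi(u,r)|+r|h(u,r)|\le C\epsilon\quad(r_0\le r\le R),\qquad
\epsilon\equiv\max_{u-2R/\kappa\le y\le u}\big(|\phi(y,R)|+R|h(y,R)|\big).
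\end{equation}
Let $F(r)$ and $\Phi(r)$ be the maxima of $|h(y,r)|$ and $|\phi(y,r)|$ over
$u-2r/\kappa\le y\le u$. A backward ingoing ray starting in this interval reaches each radius
$x\in[r,R]$ within the corresponding interval for $x$. Therefore (\ref{trans}) and $\phi_r=h$ give
\[
F(r)\le\frac{C\epsilon}{R}+C\int_r^R\frac{\Phi(x)}{x^3}\,dx,\qquad
\Phi(r)\le\epsilon+\int_r^RF\,dx\le C\epsilon+C\int_r^R\frac{\Phi(x)}{x^2}\,dx .
\]
Gronwall's inequality gives $\Phi\le C\epsilon$. Then $rF\le C\epsilon$, which proves (\ref{side}).

\subsection{Divergence of the redshift for $M_f\ge r_s/2$}

Assume that $M_f\ge1/2$. In this subsection, constants may depend on the solution but not on $u$
or $R$.

For $r\ge r_1\equiv4M_0$ we have $g\ge c\ge1/2$, so $\int_{r_1}^\infty\theta^2dr\le8M_0$. The
Cauchy--Schwarz inequality gives $|\psi|\le Cr^{-1/2}$ there. Then (\ref{trans}) with $u_1=0$ gives
$|h|\le Cr^{-3/2}$, so $\phi$ is bounded. A second use of (\ref{trans}) gives
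\begin{equation}\label{far}
|N|\le C,\qquad |h|\le\frac C{r^2},\qquad |\phi-N|+|\theta|\le\frac Cr\qquad(r\ge r_1).
\end{equation}
On $[1,r_1]$ we have $\int\theta^2dr\le2r_1W$. So $|\psi|$ and $\int_1^{r_1}|h|\,dr$ are at most
$C(1+\sqrt W)$ there. For $R\ge r_1$, the flux law (\ref{flux}) and (\ref{clow}) now give
\begin{equation}\label{Jfar}
|J(u,R)|\le C\big(1+\sqrt{W(u)}+\ln R\big),\qquad |J_u(u,R)+N(u)|\le\frac CR .
\end{equation}

Suppose that $W(u_k)\le W_0$ along a sequence $u_k\to\infty$. By (\ref{loss}), $N'$ is square
integrable. Hence $N(u_k+y)-N(u_k)\to0$, uniformly for bounded $y$. Integrate the second relation
in (\ref{Jfar}) over $[u_k,u_k+R]$, where $W\le W_0+R/2$ by (\ref{Wp}). This gives
\[
\limsup_{k\to\infty}|N(u_k)|\le\frac CR\Big(1+\sqrt{W_0+R/2}+\ln R\Big).
\]
Since $R$ is arbitrary, $N(u_k+y)\to0$ uniformly for bounded $y$.

Now fix $r_0>2M_f$. By (\ref{clow}), $c$ has a positive lower bound on $r\ge r_0$ at late times, so
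(\ref{side}) applies at $u=u_k$. By (\ref{far}), the corresponding numbers $\epsilon$ satisfy
$\limsup_k\epsilon\le C/R$. Using (\ref{side}) for $r\le R$ and (\ref{far}) for $r\ge R$, we get
\[
\limsup_{k\to\infty}\int_{r_0}^\infty\theta(u_k,r)^2\,dr\le\frac{C(r_0)}{R}.
\]
Again $R$ is arbitrary, so (\ref{mr}) gives $m(u_k,r_0)\to M_f$. It follows that
\begin{equation}
g_se^{-W_0}\le c(u_k,1)\le c(u_k,r_0)\le g(u_k,r_0)\longrightarrow1-\frac{2M_f}{r_0}.
\end{equation}
This is a contradiction when $r_0$ is close enough to $2M_f$. We conclude that
\begin{equation}\label{collapse}
M_f\ge\tfrac12\quad\Longrightarrow\quad W(u)\to\infty .
\end{equation}

\subsection{Loss of the hair for $M_f<r_s/2$}

Assume that $M_f<1/2$. Then $c\ge\kappa>0$ in the whole exterior. This follows from (\ref{clow})
at late times, and from $c\ge g_se^{-W}$ and (\ref{Wp}) on any bounded time interval. If $M_0<1/2$,
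we may take $\kappa=1-2M_0$. In this subsection, $C$ depends only on $\kappa$ and on an upper bound
for $M_0$, while $C_R$ may also depend on $R$.

\emph{The main estimate.} Let $R\ge2/\kappa$ and $u\ge R^3$, and let $\ell\in\mathbb R^n$ be a
constant. We claim that
\begin{equation}\label{gain}
r|\psi-\ell|+r^2|h-\ell|\le Q\ \ \text{on}\ \ [u-R^3,u]\times[1,R]
\quad\Longrightarrow\quad
\max_{1\le r\le R}|\psi(u,r)-\ell|\le\frac{CQ}{\sqrt R}.
\end{equation}
Subtracting $\ell$ from $\psi$ and $h$ preserves the metric, the field equations and the Neumann
condition. Relations (\ref{flux}), (\ref{energy}) and (\ref{side}) do not use the decay of $\psi$
at infinity. So we may take $\ell=0$.

Since $\kappa\le g\le1$, the logarithmic term in $E$ lies between $2(m-M_s)$ and
$2(m-M_s)/\kappa$. By (\ref{mr}),
\begin{equation}\label{equiv}
C^{-1}E(y,R)\le\int_1^R\theta(y,r)^2dr+R\psi(y,R)^2\le CE(y,R).
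\end{equation}
The hypothesis therefore gives $E(y,R)\le CQ^2$ and $|h(y,R)|\le Q/R^2$ for $u-R^3\le y\le u$.
Integrating (\ref{energy}) at $r=R$, we obtain
\[
\int_{u-R^3}^u\phi_u(y,R)^2\,dy\le CQ^2 .
\]
This time range contains at least $\kappa R^2/4$ nonoverlapping intervals of length $2R/\kappa$.
On one of them, say $I=[y_1-2R/\kappa,y_1]$, the integral is at most $CQ^2/R^2$. By the
Cauchy--Schwarz inequality, $\phi(\cdot,R)$ varies by at most $CQ/\sqrt R$ on $I$.

The Neumann condition forces this almost constant value to be small. Indeed, the hypothesis gives
$|J(y,R)|\le Q(1+2\ln R)$, so (\ref{flux}) yields
\[
\Big|\int_Ic\,\phi(y,R)\,dy\Big|\le CQ(1+\ln R),\qquad\text{while}\qquad\int_Ic\,dy\ge2R .
\]
Hence $|\phi(y,R)|\le CQ/\sqrt R$ on $I$. Also $R|h(y,R)|\le Q/R$, so (\ref{side}) holds at time
$y_1$ with $\epsilon\le CQ/\sqrt R$. It gives $|\psi|+|\theta|\le CQ/(r\sqrt R)$ on $[1,R]$, and
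thus $E(y_1,R)\le CQ^2/R$. Using (\ref{energy}) once more, we find
\[
E(u,R)\le E(y_1,R)+\frac{R^3}{2}\cdot\frac{Q^2}{R^4}\le\frac{CQ^2}{R}.
\]
Finally, $|\psi(u,r)|\le|\psi(u,R)|+\int_r^R|\theta|\,x^{-1}dx\le C\sqrt{E(u,R)}$ by
(\ref{equiv}). This proves (\ref{gain}).

\emph{The decay rate.} Put $t=1+u$ and
\[
Z(u)=\sup_r|\psi|,\qquad Y(u)=\sup_r|\phi|,\qquad S(u)=\int_0^uY\,dy .
\]
For a fixed $U>0$, let $K=\sup_{u\le U}t^pZ(u)$, which is finite by (\ref{expo}). We will show that
$K\le CA$ for every $U$. In the estimates that follow, $u\le U$.

Take $u_1=0$ in (\ref{trans}) and split the integral at $u/2$. For $y\le u/2$ we have
$\rho(y)\ge\kappa(r+u)/4$, so
\begin{equation}\label{split}
|h(u,r)|\le\frac{CA}{(r+u)^p}+\frac{CS(u)}{(r+u)^3}+C\int_{u/2}^u\frac{|\psi|}{\rho^2}\,dy .
\end{equation}
We integrate this in $r$, using (\ref{ray}) and $Y\le Z+\int_1^\infty|h|\,dr$. The result is
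\[
S'\le CAt^{1-p}+Ct^{-2}S+C(1+\ln t)\sup_{[u/2,u]}Z .
\]
The last term is at most $C_RA$ for $u\le R^4$, by (\ref{expo}), and at most $CKt^{-3/2}$ for
$u\ge R^4$. Moreover, $t^{-2}$ is integrable and $\int_0^u(1+y)^{1-p}dy\le t^{3-p}$. Gronwall's
inequality gives
\begin{equation}\label{S}
S(u)\le C\eta\,t^{3-p},\qquad \eta\equiv C_RA+\frac{K}{R^2},
\end{equation}
where we take $C_R\ge1$. So (\ref{split}) becomes
\begin{equation}\label{loop}
|h(u,r)|\le C\eta\,t^{-p}+C\int_{u/2}^u\frac{|\psi|}{\rho^2}\,dy .
\end{equation}

By (\ref{loop}) and (\ref{ray}), a bound $t^p|\psi|\le C(\eta+Kr^{-\gamma})$ implies
$t^p|h|\le C(\eta+Kr^{-\gamma-1})$. The bound on $\psi$ holds with $\gamma=0$. Inserting the
resulting bound on $h$ into $r\psi=\sigma+\int_1^rh\,dx$ improves it to $\gamma=1/2$. Repeating the
step improves it to $\gamma=1$. Thus
\begin{equation}\label{weights}
t^p|\psi|\le C\Big(\eta+\frac Kr\Big),\qquad t^p|h|\le C\Big(\eta+\frac K{r^2}\Big).
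\end{equation}

We can now bound $t^p|\psi|$ everywhere. For $u\ge2R^3$ and $r\le R$, we use (\ref{gain}) with
$\ell=0$ and $Q=Ct^{-p}(K+R^2\eta)$. For $r\ge R$ we use (\ref{weights}), and for $u\le2R^3$ we use
(\ref{expo}). Together these give
\begin{equation}
K\le\frac{CK}{\sqrt R}+C_RA .
\end{equation}
Fix $R$ so large that $C/\sqrt R\le1/2$. Then $K\le CA$ and $\eta\le CA$, independently of $U$.

For $r\le t$, (\ref{weights}) gives $|h|\le CA(r+u)^{-p}$. For $r\ge t$, the same bound follows from
$|h|\le CAr^{-p}+Cr^{-3}S(u)$, which is a consequence of (\ref{trans}), together with (\ref{S}).
Integrating in $r$ and using (\ref{red}) and (\ref{mr}), we arrive at
\begin{equation}\label{decay}
|h|\le\frac{CA}{(r+u)^p},\qquad
|\psi|+|\theta|\le\frac{CA}{(1+u)^{p-1}(r+u)},\qquad
M-M_s+W\le\frac{CA^2}{(1+u)^{2p-1}}.
\end{equation}
In particular $M_f=M_s$, and $a\to1$ and $m\to M_s$ uniformly in $r$.

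\subsection{The late-time tail}

We keep $M_f<1/2$ and assume also that $H_0=\lim_{r\to\infty}r^ph_0$ exists. Define
\begin{equation}\label{H}
H=H_0\quad(p<3),\qquad H=H_0-\int_0^\infty MN\,du\quad(p=3).
\end{equation}
The integral converges by (\ref{decay}). For $p=2$, $H$ is the Newman--Penrose constant considered
in \cite{GWS}. The analogue of the $p=3$ expression for a regular center appears in the lower
bounds of \cite{LO}. Put
\[
v=r+\frac u2,\qquad \hat h=\frac H{v^p},\qquad \hat\psi=\frac1r\int_0^r\hat h\,dx .
\]

First fix $\lambda>0$ and consider $r\ge\lambda u$. By (\ref{clow}), the ray through $(u,r)$
satisfies $|\rho(y)-v+y/2|\le M_0/\lambda$. The ratio $v/\rho(y)$ is therefore bounded, and it tends
to $1$ for fixed $y$ as $u\to\infty$. Equation (\ref{evo}) gives
\[
h(u,r)=h_0(\rho(0))+\int_0^u\frac{am\,\rho\theta}{\rho^3}\,dy,\qquad
|\rho\theta|\le CA(1+y)^{1-p}.
\]
For $p<3$ the integral is $O(v^{-3}\ln u)=o(v^{-p})$. For $p=3$ we use dominated convergence,
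noting that $am\,\rho\theta\to-M(y)N(y)$ for fixed $y$. In both cases,
\begin{equation}\label{zone}
v^ph\to H\quad\text{as }u\to\infty,\ \text{uniformly in }r\ge\lambda u .
\end{equation}

To reach the surface, let $\tilde h=h-\hat h$ and $\tilde\psi=\psi-\hat\psi$. Then
$(r\tilde\psi)_r=\tilde h$ and
\[
D\tilde h-b\tilde h=-b\tilde\psi+f,\qquad
f=b(\hat h-\hat\psi)-\tfrac12(1-c)\hat h_r,\qquad |f|\le\frac{C|H|}{r\,u^{p+1}} .
\]
Here we used $|\hat h_r|\le C|H|u^{-p-1}$, $|\hat h-\hat\psi|\le C|H|ru^{-p-1}$ and (\ref{clow}).
Integrate along the ray from time $u/2$, where (\ref{zone}) applies because
$\rho(u/2)\ge\kappa u/4$. The term $f$ contributes $O(u^{-p-1}\ln u)$. Hence, uniformly in $r$,
\[
|\tilde h(u,r)|\le o(u^{-p})+C\int_{u/2}^u\frac{|\tilde\psi|}{\rho^2}\,dy .
\]
Let $\tilde K=\limsup_{u\to\infty}u^p\sup_r|\tilde\psi|$, which is finite by (\ref{decay}). The
steps leading from (\ref{loop}) to (\ref{weights}) show that, for every $\eta>0$ and all large $u$,
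\begin{equation}\label{wt}
u^p|\tilde\psi|\le C\Big(\eta+\frac{\tilde K}r\Big),\qquad
u^p|\tilde h|\le C\Big(\eta+\frac{\tilde K}{r^2}\Big).
\end{equation}
On $[u-R^3,u]\times[1,R]$, both $\hat\psi$ and $\hat h$ differ from the constant $\ell=H(2/u)^p$ by
$o(u^{-p})$. Applying (\ref{gain}) with this $\ell$ for $r\le R$, and (\ref{wt}) for $r\ge R$, we get
\[
\tilde K\le\frac{C(\tilde K+R^2\eta)}{\sqrt R}.
\]
Taking $R$ large and then $\eta\to0$ gives $\tilde K=0$. By (\ref{wt}), the limit (\ref{zone}) now
holds uniformly in $r\ge1$, and $(u/2)^p\sigma\to H$. Integration in $r$ yields
\begin{equation}\label{tail}
\psi(u,r)=\frac{H+o(1)}{r}\int_0^r\frac{dx}{(x+u/2)^p}\qquad(u\to\infty),
\end{equation}
uniformly from the surface to null infinity. For $p=3$ this reads
\begin{equation}\label{price}
\psi(u,r)=\big(8H+o(1)\big)\,\frac{u+r}{u^2(u+2r)^2}.
\end{equation}
The shape is the one known for linear waves on black hole backgrounds \cite{AAG}, but the
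coefficient (\ref{H}) includes the full backreaction.

The coefficient need not vanish. Let $\psi_0$ have compact support in $(1,\infty)$, so that $p=3$
and $H_0=0$. By (\ref{decay}), $J(u,\infty)=O(1/u)$. Integrating (\ref{flux}) in time and letting
$r\to\infty$ then gives $\int_0^\infty N\,du=J(0,\infty)=-2\int_1^\infty r\psi_0\,dr$. For small $A$
the mass $M_0$ is close to $M_s$, so the constants in (\ref{decay}) are uniform and
\begin{equation}\label{small}
H=2M_s\int_1^\infty r\psi_0\,dr+O(A^3).
\end{equation}
If $M_s>0$, then $H\ne0$ for all small nonzero multiples of any such profile with
$\int r\psi_0\,dr\ne0$.

\subsection{Sharpness of the mass threshold}

By (\ref{loss}), $M_0<1/2$ implies $M_f<1/2$. We show that this implication fails for every value
$M_0>1/2$, using a thin shell as in \cite{C91}.

Fix such a value and let $r_1=4M_0$. Take for $\psi_0$ a multiple of a nonzero smooth function
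supported in $(r_1,r_1+\delta)$. The initial Bondi mass depends continuously on the amplitude and
equals $M_s$ at zero amplitude. As the amplitude grows, $c(0,r_1)\le a(0,r_1)\to0$, so by
(\ref{clow}) the mass eventually exceeds $M_0$. We choose the amplitude so that it equals $M_0$.

Let $\rho_1(u)<\rho_2(u)$ be the ingoing rays starting at $r_1$ and $r_1+\delta$, followed as long
as $\rho_1\ge1$. Since $c_r\ge0$, we have $\rho_2-\rho_1\le\delta$. Gronwall's inequality applied to
(\ref{evo}) shows that $\psi=0$ for $r\le\rho_1$. So $\zeta=0$ on the inner ray. By (\ref{first}),
(\ref{mr}) and the monotonicity of $a$ and $c$, on the outer ray we have
\[
\zeta^2\le\int_{\rho_1}^{\rho_2}\frac{g\theta^2}{4}\,dr\int_{\rho_1}^{\rho_2}\frac{ac}{r^2}\,dr
\le M_0\,\delta\,ac .
\]
Then (\ref{mflux}) gives $Dm\ge M_0\,\delta\,\rho_2'$ on that ray, and hence
$m(u,\rho_2)\ge M_0-M_0\,\delta\,(r_1+\delta)$.

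If the inner ray reached the surface at a finite $u$, then at that time
$2m(u,\rho_2)<\rho_2\le1+\delta$. This is impossible for small $\delta$, because $2M_0>1$. The ray
therefore never arrives, and
\begin{equation}\label{finite}
\sqrt{g_s}\int_0^\infty\frac{d\tau}{du}\,du=\int_0^\infty c_s\,du
\le\int_0^\infty c(u,\rho_1)\,du\le2(r_1-1).
\end{equation}
Only a finite stretch of the surface's proper time is ever seen from infinity. This is incompatible
with $W\to0$, so $M_f\ge1/2$ by (\ref{decay}).

Collecting (\ref{collapse}), (\ref{decay}), (\ref{tail}), (\ref{small}) and (\ref{finite}), we have
proved the following result.

\medskip\noindent
{\bf No hair theorem.} \emph{Consider a neutral Neumann star of radius $r_s$ and mass
$0\le M_s<r_s/2$. Admissible spherically symmetric data of any size determine a unique exterior
solution of the Einstein--massless scalar equations for all Bondi times $u\ge0$. Exactly one of the
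following holds.}
\begin{enumerate}
\item[(i)] \emph{$M_f=M_s$. The field decays according to (\ref{decay}), and the exterior tends to
the Schwarzschild metric of mass $M_s$. If $r^ph_0$ has a limit at infinity, the late-time field is
given by (\ref{H}) and (\ref{tail}).}
\item[(ii)] \emph{$M_f\ge r_s/2$, and the surface redshift tends to infinity.}
\end{enumerate}
\emph{Thus every horizonless Neumann star loses all its massless scalar hair. Case (i) holds whenever
$M_0<r_s/2$, whereas case (ii) occurs for some data of each mass $M_0>r_s/2$. For $M_s>0$, the rate
$u^{-3}$ at fixed radius cannot be improved, even for smooth compactly supported data.}
\medskip

The theorem excludes bound states with any time dependence. If a horizonless solution does not
radiate, then $M(u)=M_f=M_s$. By (\ref{mr}) we get $\theta=0$, and so $\psi=0$. This applies in
particular whenever the metric is static or periodic in $u$, since $W$ is then bounded and the
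monotone function $M$ is constant. No symmetry in time is required of $\psi$ itself. The static real
field of \cite{P3} is the simplest case.

\section{Conclusions}

We extended the no hair theorem for massless scalar fields outside neutral Neumann stars from static
configurations to the full nonlinear evolution in spherical symmetry. A star whose surface redshift
does not diverge radiates away any admissible initial field, at the rate (\ref{decay}). When the data
have a leading asymptotic coefficient, the tail is (\ref{tail}). The final mass is either $M_s$ or at
least $r_s/2$. This proves, for Neumann surfaces, a mass gap of the kind seen numerically for
Dirichlet mirrors \cite{GWS,BGLW}. The condition $M_0<r_s/2$ guarantees the loss of hair, and no
larger mass bound does so.

The proof uses spherical symmetry, a fixed surface radius and the Neumann flux law (\ref{flux}). It
does not cover Dirichlet surfaces or nonspherical fields. In case (ii) we proved that the redshift
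diverges, but we proved that the visible proper time is finite only for the shells of Sec.~II\,G. We
leave open whether this is always so, and whether case (ii) can occur when $M_0=r_s/2$ exactly.

\end{document}
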